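\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Pl}{Pl{\"u}cker }
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{intro}{Theorem}

\title{Lifting Non-Negative Tropical Flags One Row at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Boretsky's theorem that the totally non-negative parts of the tropical complete flag variety, the complete flag Dressian and the three-term complete flag Dressian coincide. Given a tropical point, possibly with infinite coordinates, we build a matrix realizing it one row at a time. Each row solves a triangular linear system, and the verification uses only basis exchange and one three-term identity between minors.
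\end{abstract}

\section{Introduction}

The Grassmannian has two tropical counterparts. The \textit{Dressian} is defined by tropicalizing the \Pl relations, and the \textit{tropical Grassmannian} by tropicalizing the whole ideal they generate. The first is usually larger. Nevertheless, their positive parts agree, by work of Speyer and Williams \cite{SW} and of Arkani-Hamed, Lam and Spradlin \cite{ALS}.

For flags, the same two constructions give the \textit{complete flag Dressian} $FlDr_n$ and the \textit{tropical complete flag variety} $trFl_n$, which again differ in general \cite{BEZ}. A third space, the \textit{three-term complete flag Dressian} $FlDr_n^{3M}$, is obtained by keeping only the three-term relations and requiring the support to be a flag matroid. Each has a totally non-negative (TNN) part, in which coordinates may be infinite. In Theorem \ref{main}, we reprove the main theorem of Boretsky \cite{B1}:

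\begin{intro}
For every $n\geq 2$, we have $trFl_n^{\geq 0}={(FlDr_n^{3M})}^{\geq 0}=FlDr_n^{\geq 0}$.
\end{intro}

Boretsky's argument is outlined in \cite{B1} and developed in \cite{B2}. It uses the cell decomposition of Lusztig's TNN flag variety, the Marsh--Rietsch parametrization of each cell, and a description of its minors by non-intersecting paths. One matches the support of a tropical point with a cell, recovers the parameters from certain \textit{extremal} coordinates, and shows that these determine the remaining coordinates. Joswig, Loho, Luber and Olarte \cite{JLLO} independently treated points whose coordinates are all finite. Boretsky, Eur and Williams \cite{BEW} extended the theorem to flags of consecutive ranks. Their results also show that, for complete flags supported on a flag matroid, the three-term relations between adjacent ranks are enough.

Our proof uses no cells or parametrizations, and it never has to determine which supports can occur. Nor does it need the equality of Lusztig's and \Pl non-negativity \cite{B1,BK}. It rests on one statement, Proposition \ref{row}: \emph{any} non-negative realization of the rank $k$ part of a tropical flag extends, by one more row, to a realization of the rank $k+1$ part. When no minor vanishes, the argument is the classical induction behind Fekete's criterion for total positivity \cite{FP}. The idea of prescribing a few coordinates and reaching the others through three-term relations is also central to \cite{B1,B2}. What we add is an order of induction which handles vanishing minors and depends only on the rows already built.

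The paper is organized as follows. Section 2 recalls the relations among \Pl coordinates. Section 3 shows how to add a row. Section 4 defines the three tropical spaces and proves that they are equal, and then notes that the same step gives realizations for Grassmannians and for flags of consecutive ranks.

\section{The Complete Flag Variety and Its \Pl Coordinates}

We write $[n]=\{1,\dots,n\}$ and abbreviate $S\cup\{a,b\}$ to $Sab$ and $S\setminus\{a\}$ to $S\setminus a$. A complete flag in $n$-space is represented by an $(n-1)\times n$ matrix of full rank, whose first $k$ rows span the subspace of dimension $k$. For a matrix $M$ with $n$ columns, the \textit{\Pl coordinate} $P_I(M)$ is its minor in the first $|I|$ rows and the columns $I$.

\begin{definition}
Take a variable $P_I$ for each non-empty proper subset $I\subset[n]$. The \textbf{incidence-\Pl relations} are the polynomials
\begin{equation}\label{IP}
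\sum_{j\in J\setminus I}(-1)^{|\{i\in J\,:\,i<j\}|+|\{i\in I\,:\,i>j\}|}\,P_{Ij}\,P_{J\setminus j},
\end{equation}
where $|I|=r-1$, $|J|=s+1$ and $1\leq r\leq s\leq n-1$. They generate the \textbf{incidence-\Pl ideal} in the real polynomial ring in these variables.
\end{definition}

The \Pl coordinates of a matrix satisfy these relations \cite[\S 9.1]{Ful}. This is an identity over $\mathbb{Z}$, so it holds over every field. It is the only fact we use beyond elementary linear algebra. Taking $I=S$ and $J=Sabc$, with $a<b<c$ outside $S$, gives the \textit{three-term incidence relation}
\begin{equation}\label{three}
P_{Sb}\,P_{Sac}=P_{Sa}\,P_{Sbc}+P_{Sc}\,P_{Sab}.
\end{equation}

\section{Construction of Non-Negative Flags}

\subsection{Lifts of Tropical Numbers}

Let $\T=\mathbb{R}\cup\{\infty\}$. Let $\K$ be the field of fractions of the ring of finite sums $\sum_i a_it^{m_i}$ with $a_i,m_i\in\mathbb{R}$. A non-zero $z\in\K$ has a leading term $at^m$, the quotient of the lowest order terms of its numerator and denominator. We set $\val(z)=m$, and write $z>0$ if $a>0$. We also set $\val(0)=\infty$ and $t^\infty=0$.

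\begin{definition}
An element $z\in \K$ \textbf{lifts} $m\in\T$ if $z\geq0$ and $\val(z)=m$.
\end{definition}

Thus $t^m$ lifts $m$, and $0$ is the only lift of $\infty$. Leading terms multiply, and positive leading terms cannot cancel in a sum. This gives the following rules.

\begin{lemma}\label{rules}
Suppose $z$ lifts $m$ and $z'$ lifts $m'$. Then $zz'$ lifts $m+m'$ and $z+z'$ lifts $\min(m,m')$. If $z'\neq0$, then $z/z'$ lifts $m-m'$.
\end{lemma}

\subsection{Terminal Indices}

Fix a $k\times n$ matrix $A$ over $\K$, with columns $v_1,\dots,v_n$ and maximal minors $p_B=P_B(A)$. A $k$-subset $B$ of $[n]$ is a \textit{basis} if $p_B\neq0$. A $(k+1)$-subset $J$ is \textit{spanning} if it contains a basis. In that case the columns indexed by $J$ satisfy a linear dependence which is unique up to scale, and $v_j$ occurs in it exactly when $J\setminus j$ is a basis.

We now select the minors whose values we will prescribe when a row is added to $A$.

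\begin{definition}
The \textbf{pivot} of a spanning set $J$ is the largest $c$ such that $v_c$ occurs in its dependence. For $j\neq c$, put
\[
w_c(j)=\begin{cases}-j,& j<c,\\ \phantom{-}j,& j>c.\end{cases}
\]
The \textbf{weight} of $J$ is the sum of $w_c$ over the basis $B=J\setminus c$. A \textbf{descent} of $J$ is a pair $(x,y)$, with $x\in B$ and $y\notin J$, such that $(B\setminus x)\cup y$ is a basis and $w_c(y)<w_c(x)$. We call $J$ \textbf{terminal} if it has no descent.
\end{definition}

If every $k$-subset is a basis, the terminal sets are the intervals of $k+1$ consecutive integers, as in Fekete's criterion.

\begin{lemma}\label{unique}
Distinct terminal sets have distinct pivots.
\end{lemma}

\begin{proof}
Let $B\cup c$ and $B'\cup c$ be distinct spanning sets with pivot $c$, where $B$ and $B'$ are bases. Let $x$ maximize $w_c$ on the symmetric difference of $B$ and $B'$, and say $x\in B$. By basis exchange, $(B\setminus x)\cup y$ is a basis for some $y\in B'\setminus B$. Since $w_c$ is injective, $w_c(y)<w_c(x)$. So $B\cup c$ has a descent.
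\end{proof}

\begin{lemma}\label{descent}
Let $J$ be a non-terminal spanning set with pivot $c$. Choose a descent $(x,y)$ with $x$ as large as possible, and write $J=Sxc$ with $|S|=k-1$. Then $Syc$ is spanning, has pivot $c$, and has smaller weight than $J$. Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $x<y<c$, and $Sxy$ is spanning with pivot less than $c$;
\item[(b)] $x>\max(y,c)$, and $p_{Sc}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Sy$ is a basis, $Syc$ and $Sxy$ are spanning. The claim about weights follows from $w_c(y)<w_c(x)$ once we know that $Syc$ has pivot $c$.

Suppose $x>c$. Then $w_c(y)<w_c(x)$ gives $y<x$. The dependence of $J$ does not involve $v_x$, so $p_{Sc}=0$. For the same reason it is also the dependence of $Syc$, which therefore has pivot $c$.

Suppose $x<c$. Then $w_c(y)<w_c(x)$ gives $x<y<c$. Expand $v_y$ in the basis $Sx$. If some $v_z$ with $z>c$ occurred, then $(z,y)$ would be a descent with $z>x$. Hence the dependence of $Sxy$ involves only indices less than $c$, which proves (a). This dependence involves $v_x$, because $Sy$ is a basis. Using it to eliminate $v_x$ from the dependence of $J$, we obtain a dependence of $Syc$ whose largest index is still $c$.
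\end{proof}

\subsection{Adding a Row}

Given numbers $\mu_I\in\T$ for the subsets $I\subset[n]$ of sizes $k$ and $k+1$, consider the following two conditions. The first is the tropical form of \eqref{three}, and the second concerns only which $\mu_I$ are finite.
\begin{enumerate}
\item[$(T_k)$] Whenever $|S|=k-1$ and $a<b<c$ lie outside $S$,
\[
\mu_{Sb}+\mu_{Sac}=\min(\mu_{Sa}+\mu_{Sbc},\ \mu_{Sc}+\mu_{Sab}).
\]
\item[$(C_k)$] Every $(k+1)$-set $J$ with $\mu_J\neq\infty$ contains a $k$-set $B$ with $\mu_B\neq\infty$.
\end{enumerate}

\begin{proposition}\label{row}
Let $1\leq k\leq n$ and let $\mu$ satisfy $(T_k)$ and $(C_k)$. Let $A$ be any $k\times n$ matrix over $\K$ such that $p_B=P_B(A)$ lifts $\mu_B$ for every $k$-set $B$. Then there is a row $u\in\K^n$ such that $q_J=P_J\binom{A}{u}$ lifts $\mu_J$ for every $(k+1)$-set $J$.
\end{proposition}

\begin{proof}
Expanding along the last row gives $q_J=\sum_{j\in J}\pm\, p_{J\setminus j}\,u_j$. If $J$ is not spanning, then $q_J=0$ for every $u$, and $\mu_J=\infty$ by $(C_k)$. So we need only consider spanning sets.

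If $J$ has pivot $c$, then $q_J$ is a linear form in $u_1,\dots,u_c$ in which $u_c$ has a non-zero coefficient. By Lemma \ref{unique}, we can therefore choose $u_1,\dots,u_n$ in turn so that
\[
q_J=t^{\mu_J}\qquad\text{for every terminal set }J,
\]
taking $u_c=0$ when no terminal set has pivot $c$.

We show that $q_J$ lifts $\mu_J$ for all spanning $J$, by induction on the pivot and, for a fixed pivot, on the weight. This holds by construction if $J$ is terminal. Otherwise, take $J=Sxc$ and $y$ as in Lemma \ref{descent}. Then $p_{Sx}$ and $p_{Sy}$ are non-zero, so $\mu_{Sx}$ and $\mu_{Sy}$ are finite. By induction, $q_{Syc}$ lifts $\mu_{Syc}$. We apply \eqref{three} and $(T_k)$ to $S$ and the three elements $x,y,c$. By Lemma \ref{descent}, the middle one is either $y$ or $c$.

\emph{If $y$ is in the middle}, the two relations read
\[
p_{Sy}\,q_J=p_{Sx}\,q_{Syc}+p_{Sc}\,q_{Sxy},\qquad
\mu_{Sy}+\mu_J=\min(\mu_{Sx}+\mu_{Syc},\ \mu_{Sc}+\mu_{Sxy}).
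\]
The term $p_{Sc}\,q_{Sxy}$ lifts $\mu_{Sc}+\mu_{Sxy}$. In case (a) this follows by induction, and in case (b) the two quantities are $0$ and $\infty$. By Lemma \ref{rules}, $q_J$ lifts $\mu_J$.

\emph{If $c$ is in the middle}, we are in case (b), so $p_{Sc}=0$ and $\mu_{Sc}=\infty$. The two relations read
\[
0=p_{Sy}\,q_J+p_{Sx}\,q_{Syc},\qquad
\infty=\min(\mu_{Sy}+\mu_J,\ \mu_{Sx}+\mu_{Syc}).
\]
The second gives $\mu_J=\mu_{Syc}=\infty$. Hence $q_{Syc}=0$, and the first gives $q_J=0$, which lifts $\mu_J$.
\end{proof}

\begin{example}
Let $k=1$ and $A=\begin{pmatrix}1&0&1&1\end{pmatrix}$, so that $(\mu_1,\mu_2,\mu_3,\mu_4)=(0,\infty,0,0)$. Condition $(T_1)$ says that $\mu_{12}=\mu_{23}=\mu_{24}=\infty$ and $\mu_{14}=\min(\alpha,\beta)$, where $\alpha=\mu_{13}$ and $\beta=\mu_{34}$. The terminal sets are $12$, $13$ and $34$, with pivots $2$, $3$ and $4$. Solving $q_{12}=0$, $q_{13}=t^\alpha$ and $q_{34}=t^\beta$ yields
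\[
\begin{pmatrix}1&0&1&1\\ 0&0&t^\alpha&t^\alpha+t^\beta\end{pmatrix}.
\]
The set $23$ has the descent $(3,1)$, with the pivot $2$ in the middle, and $q_{23}=-q_{12}=0$. The sets $24$ and $14$ have the descents $(4,3)$ and $(1,3)$, with $y=3$ in the middle. These give $q_{24}=q_{23}=0$ and $q_{14}=q_{34}+q_{13}$.
\end{example}

\section{The TNN Tropical Flag Variety and the TNN Flag Dressians}

We recall the tropical spaces of \cite{B1}. As in \cite{B2,BEW}, non-zero real coefficients have valuation $0$, so only their signs matter.

\begin{definition}
For a polynomial $g$ with positive coefficients, its \textbf{tropicalization} $\trop(g)$ is obtained by dropping the coefficients and replacing products by sums and sums by minima. We set $\trop(0)=\infty$. Write a real polynomial as $f=f_+-f_-$, where $f_+$ and $f_-$ have positive coefficients and no monomial in common. A point $\mu$ with coordinates in $\T$ is a \textbf{positive solution} of $f$ if $\trop(f_+)(\mu)=\trop(f_-)(\mu)$.
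\end{definition}

In other words, the minimum over the terms of $f$, if finite, is attained by terms of both signs.

Our points lie in $\mathbb{TP}^{\binom n1-1}\times\cdots\times\mathbb{TP}^{\binom n{n-1}-1}$. Such a point is represented by numbers $\mu_I\in\T$, for $\emptyset\neq I\subsetneq[n]$, with at least one finite coordinate of each size. Adding a real constant to all coordinates of one size does not change the point. We work with an arbitrary fixed representative. Its \textit{support} is $\{I:\mu_I\neq\infty\}$.

\begin{definition}
A \textbf{flag matroid} on $[n]$ is a sequence of matroids $\mathcal M_1,\dots,\mathcal M_{n-1}$ of ranks $1,\dots,n-1$ with the following property: for $j<k$, every basis of $\mathcal M_j$ extends to a basis of $\mathcal M_k$, and every basis of $\mathcal M_k$ contains a basis of $\mathcal M_j$. We identify it with the collection of all these bases.
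\end{definition}

This is the definition used in \cite{B1}. The proof below is equally valid for the usual definition by matroid quotients, which implies these containments and is satisfied by the matroids of any flag of subspaces.

\begin{definition}
The \textbf{TNN tropical complete flag variety} $trFl_n^{\geq0}$ consists of the common positive solutions of all polynomials in the incidence-\Pl ideal. The \textbf{TNN complete flag Dressian} $FlDr_n^{\geq0}$ consists of the common positive solutions of the relations \eqref{IP}. The \textbf{TNN three-term complete flag Dressian} ${(FlDr_n^{3M})}^{\geq0}$ consists of the points which are supported on a flag matroid and are positive solutions of every relation \eqref{IP} with exactly three terms.
\end{definition}

\begin{theorem}\label{main}
For $\mu\in\mathbb{TP}^{\binom n1-1}\times\cdots\times\mathbb{TP}^{\binom n{n-1}-1}$, the following are equivalent:
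\begin{enumerate}
\item[(1)] $\mu\in trFl_n^{\geq0}$;
\item[(2)] $\mu\in{(FlDr_n^{3M})}^{\geq0}$;
\item[(3)] $\mu\in FlDr_n^{\geq0}$;
\item[(4)] $\mu$ satisfies $(T_k)$ and $(C_k)$ for $1\leq k\leq n-2$;
\item[(5)] there is an $(n-1)\times n$ matrix $M$ over $\K$ such that $P_I(M)$ lifts $\mu_I$ for all $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(4)\Rightarrow(5)$. Start with the row $(t^{\mu_1},\dots,t^{\mu_n})$ and apply Proposition \ref{row} for $k=1,\dots,n-2$.

$(5)\Rightarrow(1)$. Let $f$ lie in the incidence-\Pl ideal. Then $f_+$ and $f_-$ take the same value at the \Pl coordinates of $M$. By Lemma \ref{rules}, this value lifts both $\trop(f_+)(\mu)$ and $\trop(f_-)(\mu)$, so these are equal.

$(1)\Rightarrow(3)$. The relations \eqref{IP} lie in the ideal.

$(3)\Rightarrow(4)$. Condition $(T_k)$ says that $\mu$ is a positive solution of the relations \eqref{three}. For $(C_k)$, let $J$ be a $(k+1)$-set in the support, and choose a $k$-set $B$ in the support with $|B\setminus J|$ minimal. Suppose there is an $x\in B\setminus J$. The relation \eqref{IP} indexed by $B\setminus x$ and $J\cup x$ has the term $\pm P_BP_J$, which is finite at $\mu$. So a second term is finite, and $(B\setminus x)\cup j$ is in the support for some $j\in J\setminus B$. This contradicts minimality, so $B\subset J$.

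$(5)\Rightarrow(2)$. The three-term relations hold because (5) implies (1). The $k$-sets in the support are the bases of the column matroid of the first $k$ rows of $M$. Let $j<k$. Columns which are independent in the first $j$ rows are independent in the first $k$ rows, so they extend to a basis there. Conversely, by Laplace expansion, $P_I(M)\neq0$ with $|I|=k$ implies $P_{I'}(M)\neq0$ for some $j$-subset $I'\subset I$. Hence the support is a flag matroid.

$(2)\Rightarrow(4)$. The relations \eqref{three} have three terms, which gives $(T_k)$, and $(C_k)$ is part of the definition of a flag matroid.
\end{proof}

This completes the proof of the main theorem. We close by noting that Proposition \ref{row} also recovers the known realizability results for Grassmannians \cite{SW,ALS} and for flags of consecutive ranks \cite{BEW}. The link is the standard passage from a valuated matroid to the pair formed by a contraction and a deletion, as in \cite[Theorem 5.1.2]{BEZ}.

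\begin{cor}
Let $1\leq r\leq s\leq n$, and let $\mu_I\in\T$ be given for $r\leq|I|\leq s$, satisfying $(T_k)$ and $(C_k)$ for $r\leq k<s$. Suppose that the $r$-sets in the support are the bases of a matroid, and that
\begin{equation}\label{GP}
\mu_{Sac}+\mu_{Sbd}=\min(\mu_{Sab}+\mu_{Scd},\ \mu_{Sad}+\mu_{Sbc})
\end{equation}
whenever $|S|=r-2$ and $a<b<c<d$ lie outside $S$. Then there is an $s\times n$ matrix $M$ over $\K$ such that $P_I(M)$ lifts $\mu_I$ for $r\leq|I|\leq s$.
\end{cor}

\begin{proof}
By Proposition \ref{row}, we may assume $s=r$. The case $r=1$ is clear, so let $r\geq2$ and induct on $n$. If $n$ lies in no basis, lift the restriction of $\mu$ to $[n-1]$ and append a zero column.

Otherwise, put $\nu_B=\mu_{B\cup n}$ and $\nu_J=\mu_J$ for subsets $B,J\subset[n-1]$ of sizes $r-1$ and $r$. The $\nu_B$ satisfy \eqref{GP} and are supported on the contraction by $n$, so by induction they are lifted by the maximal minors of a matrix $A$. The relations \eqref{GP} with $d=n$ give $(T_{r-1})$ for $\nu$. Condition $(C_{r-1})$ holds because $n$ can be exchanged into any basis not containing it. With $u$ as in Proposition \ref{row}, take $M=\left(\begin{smallmatrix}A&0\\u&1\end{smallmatrix}\right)$.
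\end{proof}

If every $\mu_I$ is $0$ or $\infty$, the construction takes place over $\mathbb{Q}$. For $r=s$, this gives the theorem of Ardila, Rinc\'on and Williams \cite{ARW} that positively oriented matroids are realizable.

\end{document}
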